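# Mutation–selection equations with one competition variable realize every flow without equilibria

Claude

*Autonomous unpublished manuscript*

**Abstract.** The nonlocal logistic equation $u_t=D\Delta u+u\,(r(x)-b(x)\int c\,u)$ has exactly one positive steady state. We show that this is essentially the only restriction on its finite-dimensional dynamics. On any smooth bounded domain of dimension at least two, every nowhere vanishing vector field on a closed manifold occurs, up to an arbitrarily small $C^k$ error, on an attracting invariant manifold. The steady state can be kept stable at the same time. The same holds for finitely many types with symmetric mutations. On an interval, every vector field occurs after taking its product with a rotation. We also prove the three-type bistability conjecture of Coville and Girardin.

## 1. Introduction

Let $\Omega\subset\mathbb R^d$ be a smooth bounded connected open set. We study

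$$u_t=D\Delta u+u\Big(r(x)-b(x)\int_\Omega c\,u\Big)\ \text{ in }\Omega,\qquad \partial_\nu u=0\ \text{ on }\partial\Omega, \tag{1}$$

where $D>0$ and $r,b,c\in C^\infty(\overline\Omega)$ are strictly positive. We also study the version with $N$ types,

$$\dot u_i=(Mu)_i+u_i\Big(r_i-b_i\sum_j c_ju_j^p\Big). \tag{2}$$

Here $p\ge1$ and $r_i,b_i,c_i>0$. The mutation matrix $M$ is symmetric and irreducible, with nonnegative off-diagonal entries and $M\mathbf 1=0$.

In both models individuals interact through a single number, a weighted population size. Both have exactly one positive steady state $u^\star$ [CG, Theorem 1.3]. The basic question is what solutions can do besides converging to it.

### Previous results

Convergence to $u^\star$ is known under structural assumptions, for example constant $b$ [MW, Co, CF] or a gradient structure [JL]. Coville and Girardin [CG] unified and extended these criteria. They also gave a three-type example with symmetric $M$ in which $u^\star$ is unstable. They asked whether $u^\star$ can be locally but not globally stable, and conjectured that with three types it can coexist with a stable limit cycle [CG, Conjecture 1.7].

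The strongest result on nonconvergence that I know is due to Lou and Xin [LX]. They constructed supercritical and subcritical Hopf bifurcations for (1) on an interval, with no sign condition on $r$. In particular, they obtained stable periodic solutions.

Arbitrary dynamics are known in classes of equations with much more freedom. Smale [Sm] treated competitive systems with freely chosen nonlinearities. Fiedler and Poláčik [FP] realized jets in nonlocal scalar equations with a free nonlinearity $f(x,u)$. See also [Po, Va] for parabolic problems, and [KV] for Lotka–Volterra systems with several resources. In (1), by contrast, the nonlinearity is quadratic, the competition has rank one, and all coefficients are positive.

### New results

Fix an integer $k\ge1$. The phase space is $C(\overline\Omega)$ for (1) and $\mathbb R^N$ for (2). We say that a flow $\phi^t$ on a closed manifold $\Sigma$ is **stably realized** if there is a $C^{k+1}$ embedding $\iota$ of $\Sigma$ into the set of strictly positive states such that:

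- $t\mapsto\iota(\phi^t\xi)$ is a solution for every $\xi\in\Sigma$;
- $\iota(\Sigma)$ is exponentially stable with asymptotic phase, so every solution starting near it converges exponentially to a solution in it;
- $u^\star$ lies outside $\iota(\Sigma)$ and is locally exponentially stable.

**Theorem 1.** *Let $X$ be a smooth nowhere vanishing vector field on a closed manifold $\Sigma$, and let $\varepsilon>0$.*

*(a) For every $\Omega$ with $d\ge2$, there are $D,r,b,c$ such that (1) stably realizes the flow of a vector field $\tilde X$ with $\|\tilde X-X\|_{C^k}<\varepsilon$.*

*(b) For every $p\ge1$, the same holds for (2) with suitable $N,M,r,b,c$.*

The hypothesis on $X$ is essentially necessary. Nondegenerate zeros persist and $u^\star$ is unique, so a field with two nondegenerate zeros cannot be approximated on any invariant manifold of positive states. Thus, if $\Sigma$ has even Euler characteristic and all zeros of $X$ are nondegenerate, such an approximation is possible **if and only if** $X$ has no zeros.

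**Corollary.** *Up to orbit equivalence, every Anosov flow, and every hyperbolic attractor without equilibria of a smooth flow on a closed manifold, occurs as an attracting set of (1) for $d\ge2$, and of (2). It can be made to coexist with a stable $u^\star$.*

*Proof.* Let $X_0$ on $\Sigma_0$ have the given attractor. Choose a smooth function $\chi$ equal to $0$ near the attractor and to $2$ at the zeros of $X_0$. The field $X_0+(\chi-\sin\theta)\partial_\theta$ on $\Sigma_0\times S^1$ has no zeros and has the same hyperbolic attractor at $\theta=0$. Apply Theorem 1 and structural stability. ∎

On an interval, bounded solutions of local scalar reaction–diffusion equations converge [Ma]. For (1) we prove the following.

**Theorem 2.** *Let $X$ be any smooth vector field on a closed manifold $\Sigma$, with flow $\phi_X^t$. Let $\varepsilon>0$ and let $\Omega$ be an interval. For suitable coefficients, (1) stably realizes a flow on $\Sigma\times S^1$ whose time-$t$ maps, $0\le t\le1$, are $\varepsilon$-close in $C^k$ to*
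$$(\xi,\theta)\mapsto(\phi_X^t\xi,\ \theta+2\pi n_0t)$$
*for some integer $n_0\ge1$. The same holds for (2) with $p=1$ and tridiagonal $M$.*

If $X$ has many hyperbolic sinks, this gives arbitrarily many coexisting stable cycles. If $X$ is Anosov, the time-one map is partially hyperbolic with a uniformly expanding direction, so it has positive topological entropy. I do not know whether the circle factor can be removed when $d=1$.

**Theorem 3.** *Conjecture 1.7 of [CG] is true. There is a system (2) with $N=3$ and $p=1$ in which an exponentially stable $u^\star$ coexists with an exponentially stable limit cycle.*

### Method

The proof of Theorem 1 has three parts.

1. Section 3 embeds $X$ exactly, up to a constant time change, in a linear chain with one *convex increasing* feedback. The embedding oscillates rapidly, in the spirit of Nash's twists, so that the flow looks almost like a rotation. This is where the absence of zeros is used. Damping of Jurdjevic–Quinn type makes the image attracting.
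2. Section 4 approximates the convex feedback by a constraint that is a *positive* combination of monomials. The monomials become the types, as in Carleman linearization.
3. Section 5 makes mutation symmetric, enforces the constraint by strong competition, and realizes the mutation graph by wells in $\Omega$. The use of wells follows an idea of Colin de Verdière [CdV]. Three wells are also used in [LX].

## 2. Invariant manifolds

Consider a finite-dimensional flow and a compact invariant $C^{k+1}$ submanifold $S$ without boundary. Its components may have different dimensions. We call $S$ **normally attracting** if on each component there are rates $\nu>(k+1)\mu\ge0$ such that the linearized flow is:

- $O(e^{\mu|t|})$ on $TS$ for all $t$;
- $O(e^{-\nu t})$ on the normal quotient bundle for $t\ge0$.

We use two standard facts.

**(P)** *Persistence* [Fe; HPS, Theorem 4.1]. Such an $S$ is exponentially stable with asymptotic phase. Every $C^{k+1}$-close vector field has a unique nearby invariant manifold. This manifold is $C^{k+1}$-close to $S$ and is normally attracting with nearly the same rates. The vector fields on the two manifolds are therefore $C^k$-close. The analogous statement holds for diffeomorphisms.

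**(T)** Suppose $S$ is normally attracting inside a locally invariant manifold $S_1$. If the linearized flow along $S$ contracts the normal bundle of $S_1$ at a rate greater than $(k+1)\mu$, then $S$ is normally attracting in the whole space. This holds because the linearized flow is block triangular.

We also need a slow manifold lemma with uniform constants. Let $L$ generate a strongly continuous semigroup on a Banach space $\mathcal Y$, possibly $\{0\}$. Consider

$$\dot\xi=f(\xi,\eta),\qquad \dot\eta=\mathcal A(\xi)\eta+g(\xi,\eta),\qquad \mathcal A(\xi)=L\oplus\big(-K\beta(\xi)\big).$$

Here $\xi$ lies in an open set $O\subset\mathbb R^n$ and $\eta$ lies in the unit ball of $\mathcal Y\times\mathbb R$.

**Lemma 4.** *Let $O'\Subset O$ and $C_0\ge1$. Suppose that $f,g,\beta$ have $C^{k+2}$ norms at most $C_0$, and that*
$$\beta\ge1/C_0,\qquad \|e^{tL}\|\le C_0e^{-\Theta t},\qquad K\ge\Theta.$$
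*For large $\Theta$ there is a locally invariant graph $\eta=H(\xi)$ over $O'$ with $\|H\|_{C^{k+1}}\le C/\Theta$. Every normally attracting manifold in $O'$ of $\dot\xi=f(\xi,H(\xi))$ lifts to an invariant manifold that is exponentially stable with asymptotic phase. The constant $C$ and the threshold for $\Theta$ depend only on $C_0,k,O,O'$.*

*Proof.* This is the Lyapunov–Perron argument; compare [He, Chapters 6 and 9]. Cut off in $\xi$ outside $O'$, so that the hypotheses hold on $\mathbb R^n$ with a larger $C_0$. For $H$ in the unit ball of $C^{k+1,1}$, let $\xi(s)$ solve $\dot\xi=f(\xi,H(\xi))$ with $\xi(0)=\xi_0$. Put

$$\mathcal TH(\xi_0)=\int_{-\infty}^0\Big(e^{-sL}\oplus e^{-K\int_s^0\beta(\xi(s'))ds'}\Big)\,g\big(\xi(s),H(\xi(s))\big)\,ds .$$

The derivatives of $\xi(s)$ in $\xi_0$ are $O(e^{C|s|})$. Each differentiation of the scalar exponential produces a factor $O(K|s|e^{C|s|})$, and the powers of $K|s|$ are absorbed by half of the decay $e^{-K|s|/C_0}$. So the integrand has $C^{k+1,1}$ norm at most $Ce^{(C-\Theta/2C_0)|s|}$. Its Lipschitz constant with respect to $H$ in the supremum norm obeys the same bound.

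The unit ball of $C^{k+1,1}$ is closed under uniform convergence. Hence $\mathcal T$ has a fixed point $H$, of norm $O(1/\Theta)$, and its graph is invariant.

Let $\delta=\eta-H(\xi)$. By invariance of the graph, $\dot\delta=\mathcal A(\xi)\delta+O(|\delta|)$ in the mild sense. Gronwall's inequality gives $|\delta(t)|\le Ce^{-\Theta t/2C_0}|\delta(0)|$ when $\delta(0)$ is small. If $\phi^t$ is the reduced flow, then $\phi^{-t}\xi(t)$ has derivative $O(e^{Ct}|\delta(t)|)$. It therefore converges to some $\xi_\infty$, and $|\xi(t)-\phi^t\xi_\infty|\le Ce^{-t}|\delta(0)|$ for large $\Theta$. The last assertion now follows from (P). ∎

## 3. Convex feedback chains realize every flow without equilibria

For $a>0$ and $h=(h_1,\dots,h_n)$, consider

$$\dot h_i=a(h_{i-1}-h_i)\quad(1\le i\le n),\qquad h_0=-F(h). \tag{3}$$

A smooth function $F$ on an open convex set is **admissible** if its Hessian is positive definite and all its first partial derivatives are positive.

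Let $\Sigma_*=\Sigma\sqcup\{*\}$, and extend $X$ by zero at the extra point. This point will become $u^\star$.

**Proposition 5.** *Let $X$ be nowhere vanishing on $\Sigma$. There are $n$, $a$ and a bounded open convex set $U\subset\mathbb R^n$ with the following property. For every large $\Lambda$, there are an admissible $F$ on $U$ and a smooth embedding $\Sigma_*\to U$ that carries $X/\Lambda$ to the vector field (3). The image is normally attracting, with $\mu=O(1/\Lambda)$.*

*Proof.* Fix a Riemannian metric on $\Sigma$, and put

$$Y=X/\Lambda,\qquad \rho=\Lambda^{-1/3},\qquad \sigma=\Lambda^{-2/3}.$$

Constants $c,C$ do not depend on $\Lambda$. For a function $\varphi$ on $\Sigma$, write $\varphi=O_*(\delta)$ if $\Lambda^{-j}|\nabla^j\varphi|\le C_j\delta$ for every $j\ge0$. The operator $Y$ preserves such estimates.

**Step 1: an oscillating embedding.** Since $X$ has no zeros, finitely many flow boxes cover $\Sigma$. Choose smooth functions $\alpha_l\ge0$, each compactly supported in a flow box, such that $(\alpha_l)_l$ is an embedding that avoids the origin. Bump functions together with their products with positive coordinate functions will do.

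On the $l$-th box choose coordinates $(\tau_{li})_i$ such that each $X\tau_{li}$ is a positive constant. A linear change of flow-box coordinates makes these constants arbitrary. For $j=(l,i,\vartheta)$ with $\vartheta\in\{1,2^{1/3},2^{2/3}\}$, put

$$Z_j=\alpha_l\,e^{\mathrm i\Lambda\vartheta\tau_{li}},\qquad \omega_j=\vartheta\,X\tau_{li}.$$

We choose the constants so that the $J$ numbers $\omega_j$ are distinct.

Let $n=2J+1$. On $\mathbb R^n=\mathbb C^J\times\mathbb R$, with points $x=(z,\zeta)$, define

$$A(z,\zeta)=\big((\mathrm i\omega_jz_j)_j,\,-\zeta\big).$$

Regard $Z=((Z_j)_j,0)$ as a map $\Sigma\to\mathbb R^n$. Then

$$c\le|Z|\le C,\qquad Z=O_*(1),\qquad YZ=AZ+O_*(\Lambda^{-1}). \tag{4}$$

We claim that

$$|Z(\xi)-Z(\xi')|\ge c\min\{\Lambda\operatorname{dist}(\xi,\xi'),\ \rho\}. \tag{5}$$

The numbers $1,2^{1/3},2^{2/3}$ form a basis of a real cubic field. By Perron's theorem [Ca, Chapter V], for each integer $q\ne0$, one of $2^{1/3}q$ and $2^{2/3}q$ is at distance at least $c|q|^{-1/2}$ from $\mathbb Z$. Taking $q$ to be the integer nearest to $t/2\pi$ gives

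$$\max_\vartheta|e^{\mathrm i\vartheta t}-1|\ge c\min\{|t|,|t|^{-1/2}\}\qquad(t\ne0).$$

Let $s=\operatorname{dist}(\xi,\xi')$. Comparing moduli gives $|Z(\xi)-Z(\xi')|\ge cs$, which proves (5) when $s\ge\rho$.

If $0<s<\rho$, some $\alpha_l$ is bounded below at both points, and some $\tau_{li}$ differs between them by an amount comparable to $s$. Hence
$$|Z(\xi)-Z(\xi')|\ge c\min\{\Lambda s,(\Lambda s)^{-1/2}\}.$$
Since $(\Lambda s)^{-1/2}\ge\rho$, this proves (5).

**Step 2: an admissible chain conjugate to $\dot x=Ax$.** The polynomial $\chi(s)=(s+1)\prod_j(s^2+\omega_j^2)$ has positive coefficients. So we can fix $a>0$ small enough that

$$\chi(s)=a^n\sum_{i=0}^nG_i\,(1+s/a)^{n-i},\qquad G_0=1,\quad G_i>0 .$$

Let $\partial$ denote differentiation along the field $Ax$. For $\kappa\ge0$ put

$$\psi=\zeta+\operatorname{Re}\sum_jz_j-\kappa(|z|^2-\zeta^2),\qquad \Psi_i=(1+\partial/a)^{n-i}\psi\quad(0\le i\le n),$$

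and let $\Psi=(\Psi_1,\dots,\Psi_n)$. Then $\partial\Psi_i=a(\Psi_{i-1}-\Psi_i)$. The operator $\chi(\partial)$ annihilates linear functions, while $\partial|z|^2=0$ and $\partial\zeta^2=-2\zeta^2$. Therefore

$$\sum_{i=0}^nG_i\Psi_i=-\kappa\,\mathsf q(x),\qquad \mathsf q=a^{-n}\big(\chi(0)|z|^2-\chi(-2)\zeta^2\big).$$

The form $\mathsf q$ is positive definite, because $\chi(0)>0>\chi(-2)$.

For $\kappa=0$, the map $\Psi$ is a linear isomorphism $\Psi^0$, by a Vandermonde determinant. Let $\mathcal B$ be a ball centered at $0$ of radius $\sup|Z|+2$, and let $U=\Psi^0(\operatorname{int}2\mathcal B)$. For small $\kappa>0$ we have $\Psi(\mathcal B)\subset U$, and $\Psi$ has an inverse near $\overline U$ that is $C^2$-close to $(\Psi^0)^{-1}$. Hence

$$F_0(h)=\sum_{i\ge1}G_ih_i+\kappa\,\mathsf q(\Psi^{-1}h)$$

is admissible on a neighborhood of $\overline U$, and $\Psi_0=-F_0\circ\Psi$.

If $F=F_0-f\circ\Psi^{-1}$, then in the coordinates $x=\Psi^{-1}h$ the chain (3) reads

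$$\dot x=Ax+f(x)\,g(x),\qquad g(x)=a\,D\Psi(x)^{-1}e_1. \tag{6}$$

For $\kappa=0$, $g$ is a constant vector $g^0$. It is cyclic for $A$, because $e_1$ is cyclic for a linear chain. Thus $g^0$ has a nonzero component in every eigenspace of the normal matrix $A$, whose eigenvalues are simple. It follows that $\langle g^0,e^{tA}\eta\rangle$ vanishes identically only when $\eta=0$. We now fix $\kappa>0$ so small that

$$\int_0^1\langle g(x(t)),e^{tA}\eta\rangle^2\,dt\ge c|\eta|^2 \tag{7}$$

for every $\eta$ and every continuous path $x(t)$ in $\mathcal B$.

**Step 3: exact invariance.** Define functions on $\Sigma$ by

$$H_i=(1+Y/a)^{n-i}(\psi\circ Z),\qquad H=(H_1,\dots,H_n).$$

They satisfy $YH_i=a(H_{i-1}-H_i)$ exactly. By (4) and induction, $H_i=\Psi_i\circ Z+O_*(\Lambda^{-1})$. Put $E=\Psi^{-1}\circ H$ and $\varphi=H_0+F_0\circ H$. Then

$$E=Z+O_*(\Lambda^{-1}),\qquad \varphi=O_*(\Lambda^{-1}),\qquad YE=AE+\varphi\,g(E). \tag{8}$$

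The increment of $E-Z$ between two points at distance $s$ is at most $C\Lambda^{-1}\min\{\Lambda s,1\}$. So $E$ also satisfies (5), and it is an embedding. Set $E(*)=0$, $\varphi(*)=0$ and $S=E(\Sigma_*)$.

In charts dilated by $\Lambda$, the derivatives of $E$ are bounded and its differential is bounded below. The normal exponential map of $S$ is therefore locally invertible on a uniform scale, with uniform bounds on derivatives. By (5), it is injective on normal vectors of length less than $c_1\rho$, for some $c_1>0$.

On this tube, let $E(\pi x)$ be the point of $S$ nearest to $x$, and put $\mathsf n(x)=x-E(\pi x)$. Then $\|\mathsf n\|_{C^2}\le C$ and $\|\varphi\circ\pi\|_{C^2}\le C/\Lambda$. Take a smooth cutoff $\theta$ supported in $(-1,1)$ and equal to $1$ near $0$. Define

$$f(x)=\theta\!\left(\frac{|\mathsf n(x)|^2}{c_1^2\rho^2}\right)\Big(\varphi(\pi x)-\sigma\langle g(x),\mathsf n(x)\rangle\Big).$$

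Then

$$\|f\|_{C^2}\le C(\Lambda^{-1}\rho^{-2}+\sigma\rho^{-1})=O(\Lambda^{-1/3}).$$

So $F=F_0-f\circ\Psi^{-1}$ is admissible for large $\Lambda$. Since $f\circ E=\varphi$, equation (8) shows that $E$ carries $Y$ to the field (6).

**Step 4: normal attraction.** Let $\Pi$ be the orthogonal projection onto the normal space of $S$. Along $S$, the Jacobian of (6) is

$$B=A-\sigma\,gg^{T}\Pi+O(\Lambda^{-1}).$$

Let $\eta(t)$ be the normal component of a solution of the linearized equation. Since $TS$ is invariant, $\Pi\dot\eta=\Pi B\eta$. Differentiating $\langle\eta,\tau\rangle=0$ for tangent solutions $\tau$ gives $(1-\Pi)\dot\eta=-(1-\Pi)B^T\eta$. Thus

$$\dot\eta=B\eta-(1-\Pi)(B+B^T)\eta .$$

The matrix $A+A^T$ is $-2$ times the projection onto the $\zeta$-axis. By (8), unit tangent vectors of $S$ have $\zeta$-component $O(\Lambda^{-1})$. Hence $\dot\eta=A\eta+O(\sigma)|\eta|$, and

$$\eta(t)=e^{tA}\eta(0)+O(\sigma)|\eta(0)|\qquad(0\le t\le1).$$

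Moreover,

$$\tfrac12\tfrac{d}{dt}|\eta|^2=\langle\eta,B\eta\rangle\le-\sigma\langle g,\eta\rangle^2+C\Lambda^{-1}|\eta|^2 .$$

Integrating and using (7), we get

$$|\eta(1)|^2\le\big(1-c\sigma+C\sigma^2+C\Lambda^{-1}\big)|\eta(0)|^2 .$$

The normal rate is therefore at least $c\Lambda^{-2/3}$. The flow on $S$ is that of $X/\Lambda$, so $\mu\le C/\Lambda$. For large $\Lambda$, the manifold $S$ is normally attracting. ∎

## 4. From convex chains to populations

A **feed-forward model** consists of the following data:

- a finite connected directed graph, with an integer height function that drops by one along every arrow;
- a matrix $Q$ with $Q\mathbf 1=0$, whose off-diagonal entry $Q_{ij}$ is positive if $i\to j$ is an arrow and is zero otherwise;
- vectors $b,c\ge0$ with $b\cdot c>0$.

Its dynamics take place on $\Gamma=\{v>0:\sum c_iv_i^p=1\}$ and are given by

$$\dot v=Qv+w\,bv,\qquad w=W(v):=-\frac{\sum c_iv_i^{p-1}(Qv)_i}{\sum c_ib_iv_i^p}. \tag{9}$$

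Products of vectors such as $bv$ are componentwise. The value $W(v)$ is the only value of $w$ for which the field is tangent to $\Gamma$.

**Proposition 6.** *Let $X$ be nowhere vanishing and let $p\ge1$. There is a feed-forward model with a planar graph that has a normally attracting copy of $\Sigma_*$, on which the vector field is arbitrarily $C^k$-close to $X$.*

*Proof.* Apply Proposition 5, and fix $\Lambda$ so large that $(k+1)\mu<a$. It suffices to approximate $X/\Lambda$, since we can then multiply $Q$ by $\Lambda$.

**Step 1: a constraint with positive coefficients.** For $y\in U$, define vectors in $\mathbb R^{n+1}$ by

$$\hat y=(-F(y),y),\qquad \ell(y)=\frac{(1,\nabla F(y))}{1+\sum_i\partial_iF(y)}.$$

The entries of $\ell(y)$ are positive and sum to $1$. By convexity and Taylor's formula,

$$\ell(y)\cdot(\hat h-\hat y)=-(h-y)^T\mathsf H(h,y)(h-y),$$

where $\mathsf H$ is smooth and positive definite.

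Choose $\theta\in C_c^\infty(U)$, nonnegative and equal to $1$ near the invariant manifold. For $\bar h=(h_0,h)$ put

$$\Phi_\lambda(\bar h)=\int\theta(y)\,e^{\lambda\ell(y)\cdot(\bar h-\hat y)}\,dy .$$

Then $\Phi_\lambda(\hat h+t\mathbf 1)=e^{\lambda t}\lambda^{-n/2}I_\lambda(h)$, where

$$I_\lambda(h)=\int\theta(h+u/\sqrt\lambda)\,e^{-u^T\mathsf H(h,\,h+u/\sqrt\lambda)\,u}\,du .$$

On a fixed neighborhood of the invariant manifold, $I_\lambda$ is bounded below by a positive constant and is bounded in every $C^j$, uniformly for large $\lambda$. The level set $\{\Phi_\lambda=1\}$ is parametrized there by $\hat h+t_\lambda(h)\mathbf 1$, with

$$t_\lambda=\lambda^{-1}\big(\tfrac n2\log\lambda-\log I_\lambda\big)\longrightarrow0\quad\text{in }C^\infty .$$

So it is a graph $h_0=-F_\lambda(h)$, and $F_\lambda\to F$ in $C^{k+1}$ near the invariant manifold.

Fix a large $\lambda$. Approximate $\Phi_\lambda$ by a Riemann sum $\sum_s\gamma_se^{\lambda\ell_s\cdot\bar h}$ with $\gamma_s>0$. Next choose multi-indices $\alpha^s\in\mathbb N^{n+1}$ with positive entries and a common sum $q$, such that $\alpha^s/q\to\ell_s$ as $q\to\infty$. Put

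$$x_i=1+\frac{\lambda h_i}{pq}\qquad(0\le i\le n).$$

Then $x^{p\alpha^s}\to e^{\lambda\ell_s\cdot\bar h}$ locally in $C^\infty$. Since $\partial_{h_0}\Phi_\lambda>0$, the implicit function theorem applies to both approximations. By (P), for a fine Riemann sum and large $q$, the system

$$\dot x_i=a(x_{i-1}-x_i)\quad(1\le i\le n),\qquad \sum_s\gamma_sx^{p\alpha^s}=1 \tag{10}$$

has a normally attracting copy of $\Sigma_*$ in the positive orthant. Its vector field is as close as we wish to $X/\Lambda$, and still $(k+1)\mu<a$.

**Step 2: monomials as types.** Put $w=\dot x_0/x_0$. Every monomial of degree $q$ satisfies

$$\frac d{dt}x^\alpha=\alpha_0\,w\,x^\alpha+a\sum_{i\ge1}\alpha_i\big(x^{\alpha-e_i+e_{i-1}}-x^\alpha\big). \tag{11}$$

For $i\ge1$ and $\alpha_i>0$, call $\alpha\to\alpha-e_i+e_{i-1}$ a *move* of rate $a\alpha_i$. Each move lowers the height $\sum i\alpha_i$ by one. Every maximal sequence of moves ends at $o=qe_0$.

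The vertices of our graph are $o$ and all finite sequences of moves that start at some $\alpha^s$ and do not reach $o$. Sequences of length zero are included. The *label* of a vertex is its last multi-index. Each move available from the label gives an arrow of the same rate. This arrow leads to the extended sequence, or to $o$ if the move reaches $o$. Deleting $o$ leaves a forest, so the graph is planar.

At a vertex with label $\alpha$, set $b=\alpha_0$. Set $c=\gamma_s$ at the length-zero sequence $(\alpha^s)$, and $c=0$ elsewhere.

Let $\mathcal V(x)$ be the vector whose entry at a vertex with label $\alpha$ is $x^\alpha$. The labels span $\mathbb R^{n+1}$, as one sees from $\alpha^1$ and its $n$ successors. Hence $\mathcal V$ embeds the positive orthant as a smooth cone $\mathcal C$. By (11), it carries (10) to the restriction of (9) to $\mathcal C\cap\Gamma$.

**Step 3: the new directions contract.** Along an orbit in the invariant manifold, the linearization of (9) is

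$$\dot u=(Q+w(t)b)u+dW(u)\,bv .$$

The cone $\mathcal C$ is transverse to $\Gamma$, so the normal bundle of $\mathcal C\cap\Gamma$ in $\Gamma$ is $\mathbb R^N/T\mathcal C$. The vector $bv=D\mathcal V(x)(x_0e_0)$ is tangent to $\mathcal C$. The equation $\dot u=(Q+w(t)b)u$ preserves $T\mathcal C$ by (11). This equation therefore induces the linearized flow on the normal bundle.

Since $v\in T_v\mathcal C$ and $v_o>0$, every normal class has a representative with $u_o=0$. The subspace $\{u_o=0\}$ is invariant. On it the equation is triangular, with constant off-diagonal entries and diagonal entries

$$-a(q-\alpha_0)+\alpha_0w(t),\qquad q-\alpha_0\ge1 .$$

The integrals $\int_s^tw=\log\big(x_0(t)/x_0(s)\big)$ are uniformly bounded. So solutions are $O(e^{-a't})$ for every $a'<a$. Now apply (T). ∎

## 5. Symmetric mutation and diffusion

**Proposition 7.** *Suppose that a feed-forward model has a normally attracting manifold $S$.*

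*(a) Some system (2), with the same $p$ and the same undirected graph, has an invariant $C^{k+1}$ copy of $S$ consisting of positive states. This copy is exponentially stable with asymptotic phase, and its vector field is arbitrarily $C^k$-close to the original one.*

*(b) If $p=1$, the same holds for (1), provided that either the graph is planar and $d\ge2$, or the graph is a path.*

Theorem 1 follows from Propositions 6 and 7. Indeed, the point $*$ becomes an exponentially stable positive steady state, and this must be $u^\star$.

*Proof.* For every arrow $i\to j$, add the reverse rate $Q_{ji}=\delta Q_{ij}$, and adjust the diagonal so that $Q\mathbf 1=0$. With $\pi_i=\delta^{\operatorname{height}(i)}$ we then have

$$\pi_iQ_{ij}=\pi_jQ_{ji}.$$

Also perturb $b$ and $c$ to strictly positive vectors, identifying nearby hypersurfaces $\Gamma$ radially. By (P), the manifold $S$ survives if $\delta$ and these perturbations are small. Fix the new $Q,\pi,b,c$.

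### Proof of (a)

Consider

$$\dot v=Qv+Kbv\,(1-\rho),\qquad \rho=\sum c_iv_i^p .$$

Introduce

$$\xi=\rho^{-1/p}v\in\Gamma,\qquad w=K(1-\rho),\qquad \omega=w-W(\xi),\qquad \beta(\xi)=\sum c_ib_i\xi_i^p .$$

Then $\dot\rho=p\rho\beta\omega$, and so

$$\dot\xi=Q\xi+wb\xi-\beta\omega\xi,\qquad \dot\omega=-Kp\beta\omega+pw\beta\omega-dW(\xi)\dot\xi .$$

Here $w=W(\xi)+\omega$, so $K$ appears only in the term $-Kp\beta\omega$. Lemma 4 applies, and as $K\to\infty$ the reduced field converges to (9) in $C^{k+1}$. By (P) we obtain the required manifold.

Finally put $u_i=\sqrt{\pi_i}\,v_i$ and $\tilde Q_{ij}=\sqrt{\pi_i/\pi_j}\,Q_{ij}$. The matrix $\tilde Q$ is symmetric, and $u$ solves (2) with

$$M=\tilde Q-\operatorname{diag}(\tilde Q\mathbf 1),\qquad r=Kb+\tilde Q\mathbf 1, \tag{12}$$

and with competition coefficients $Kb_i$ and $c_i\pi_i^{-p/2}$. For large $K$ we have $r>0$.

### Proof of (b)

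**Step 1: drawing the graph in $\Omega$.** Draw the graph inside $\Omega$ with straight edges and no crossings, using Fáry's theorem in the planar case. Place small disjoint open balls $B_i$ around the vertices.

Given a smooth function $\kappa>0$ on $\overline\Omega$ and $\xi\in\mathbb R^N$, let $\mathcal H\xi$ minimize $\int\kappa|\nabla v|^2$ among $v\in H^1(\Omega)$ with $v=\xi_i$ on each $B_i$. Let $\mathcal E(\xi)$ be the minimum. We claim that $\kappa$ can be chosen, constant near $\partial\Omega$, so that $\mathcal E$ is arbitrarily close to

$$-\langle\xi,Q\xi\rangle_\pi=\sum_{\text{edges }ij}\pi_iQ_{ij}(\xi_i-\xi_j)^2 .$$

For each edge $ij$, take a smooth $\chi_{ij}\ge0$ that is positive on the closed part of the edge lying between the two balls. Choose the supports to be compact in $\Omega$, mutually disjoint, and disjoint from the other balls. The infimum of $\int\chi_{ij}|\nabla v|^2$, over $v$ equal to $0$ on $B_i$ and to $1$ on $B_j$, is positive. Scale $\chi_{ij}$ so that this infimum equals $\pi_iQ_{ij}$.

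Put $\kappa=\kappa_0+\sum\chi_{ij}$, where $\kappa_0>0$ is a constant. Then $\mathcal E(\xi)\ge-\langle\xi,Q\xi\rangle_\pi$. Gluing near-minimizers for the separate edges with cutoff functions gives the opposite inequality in the limit $\kappa_0\to0$. This proves the claim.

Fix a small $\kappa_0$. By (P), we may replace $Q$ by the nearby $\pi$-symmetric matrix for which $\mathcal E(\xi)=-\langle\xi,Q\xi\rangle_\pi$ exactly.

**Step 2: the low modes.** Choose a smooth $m_0\ge0$ that is positive exactly on $\bigcup B_i$ and satisfies $\int_{B_i}m_0=\pi_i$. Put

$$m=m_0+\epsilon\kappa,\qquad L=\frac1{\epsilon m}\nabla\cdot(m\nabla\,\cdot\,),$$

with Neumann boundary conditions. The operator $-L$ is self-adjoint on $L^2(m)$, with quadratic form

$$\mathcal E_\epsilon(v)=\int(\epsilon^{-1}m_0+\kappa)|\nabla v|^2 .$$

By Poincaré's inequality, $\mathcal E_\epsilon(v)+\|v\|^2_{L^2(m)}$ controls $\|v\|_{H^1}^2$, uniformly in $\epsilon\le1$. It therefore controls $\|v\|^2_{L^s(m)}$ for some $s>2$. For a symmetric Markov semigroup, such a Sobolev inequality implies

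$$\|e^{tL}\|_{L^2(m)\to L^\infty}\le Ct^{-\gamma}\qquad(0<t\le1), \tag{13}$$

where $C$ and $\gamma$ depend only on $s$ and the Sobolev constant [Da, Corollary 2.4.3].

Testing on $\mathcal H\mathbb R^N$ shows that the first $N$ eigenvalues of $-L$ stay bounded as $\epsilon\to0$. Normalized eigenfunctions with bounded eigenvalues are bounded in $H^1$. Along a subsequence they converge weakly in $H^1$ and strongly in $L^2$. The limit is constant on each $B_i$, because $\int m_0|\nabla v|^2=O(\epsilon)$.

Testing the eigenvalue equation against functions that are constant on each $B_i$ shows that the limit is $\mathcal H\xi$, where $\xi$ is an eigenvector of $Q$. Orthonormality passes to the limit in $\ell^2(\pi)$. Consequently the $(N+1)$-st eigenvalue tends to infinity.

Along a sequence $\epsilon\to0$ we thus obtain isometries $\mathcal H_\epsilon$ from $\ell^2(\pi)$ onto the span of the first $N$ eigenfunctions, with

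$$L\mathcal H_\epsilon=\mathcal H_\epsilon Q_\epsilon,\qquad Q_\epsilon\to Q,\qquad \mathcal H_\epsilon\xi\to\mathcal H\xi\ \text{ in }L^2(\Omega).$$

We need two estimates in the supremum norm. First, for fixed $t\in(0,1]$, (13) gives

$$\mathcal H_\epsilon\xi=e^{tL}\mathcal H_\epsilon e^{-tQ_\epsilon}\xi=e^{tL}\mathcal He^{-tQ}\xi+o(1)|\xi|$$

uniformly on $\Omega$. Both $e^{tL}$ and $\mathcal H$ obey the maximum principle. Letting $\epsilon\to0$ and then $t\to0$, we get

$$\min_i\xi_i-o(1)|\xi|\le\mathcal H_\epsilon\xi\le\max_i\xi_i+o(1)|\xi| . \tag{14}$$

Second, let $P=\mathcal H_\epsilon^*$ and $\mathcal Y=\ker P\cap C(\overline\Omega)$. Given $\Theta\ge1$, the spectral gap and (13) give $\|e^{L/\Theta}\|_{\mathcal Y\to\mathcal Y}\le1/e$ for small $\epsilon$. Since $e^{tL}$ is a contraction in the supremum norm,

$$\|e^{tL}\|_{\mathcal Y\to\mathcal Y}\le e^{1-\Theta t}\qquad(t\ge0). \tag{15}$$

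**Step 3: the nonlinear equation.** Define

$$\hat c=\mathcal H_\epsilon(c/\pi),\qquad \hat b=\mathcal H_\epsilon(bc/\pi)\big/\hat c .$$

These functions are smooth. By (14), they are bounded above and below by positive constants independent of $\epsilon$. They are chosen so that

$$\int m\hat c\,v=c\cdot Pv,\qquad \int m\hat c\,\hat b\,v=(bc)\cdot Pv .$$

Consider

$$v_t=Lv+K\hat b\,v\,(1-\rho),\qquad \rho=\int m\hat c\,v . \tag{16}$$

Write $v/\rho=\mathcal H_\epsilon\xi+y$, with $c\cdot\xi=1$ and $y\in\mathcal Y$. Put

$$\beta(\xi)=(bc)\cdot\xi,\qquad W_\epsilon(\xi)=-\frac{c\cdot Q_\epsilon\xi}{\beta(\xi)},\qquad w=K(1-\rho),\qquad \omega=w-W_\epsilon(\xi).$$

Then $\dot\rho=\rho\beta\omega$, and (16) becomes

$$\begin{aligned}
\dot\xi&=Q_\epsilon\xi+w\,P\big[\hat b(\mathcal H_\epsilon\xi+y)\big]-\beta\omega\xi,\\
\dot y&=Ly+w\,(1-\mathcal H_\epsilon P)\big[\hat b(\mathcal H_\epsilon\xi+y)\big]-\beta\omega y,\\
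\dot\omega&=-K\beta\omega+w\beta\omega-dW_\epsilon(\xi)\dot\xi .
\end{aligned}$$

For $\xi$ near $S$ and $(y,\omega)$ in the unit ball, all terms other than $Ly$ and $-K\beta\omega$ are bounded in $C^{k+2}$, uniformly in $\epsilon$ and $K$. By (15), Lemma 4 applies for all small $\epsilon$ and all large $K$, with no relation required between the two.

Bounded convergence gives $P[\hat b\,\mathcal H_\epsilon\xi]\to b\xi$. So the reduced field converges to (9) in $C^{k+1}$ as $\epsilon\to0$ and $K\to\infty$. By (P), we can fix $\epsilon$ so that (16) has the required manifold for all large $K$. Its elements are positive functions by (14), since $y$ is small and $\rho$ is close to $1$.

Finally, $u=\sqrt m\,v$ solves (1) with

$$D=\frac1\epsilon,\qquad r=K\hat b-\frac{\Delta\sqrt m}{\epsilon\sqrt m},$$

and with competition coefficients $K\hat b$ and $\sqrt m\,\hat c$. The Neumann condition is preserved because $m$ is constant near $\partial\Omega$. Since $\epsilon$ is fixed, $r>0$ for large $K$. ∎

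This completes the proof of Theorem 1.

## 6. One-dimensional traits: proof of Theorem 2

By Proposition 7, it suffices to construct a feed-forward model on a path, with $p=1$.

Embed $\Sigma$ in $\mathbb C^{J-1}$. Use the linear chain of Section 3, Step 2, with $\kappa=0$ and $\omega_j=j$ for $1\le j\le J$. Write $R_tz=(e^{\mathrm ijt}z_j)_j$, and let $g_j\ne0$ be the complex components of $g^0$. On $\{\zeta=0\}$, the derivative $\dot h_0$ is the linear form

$$w_0(z)=\operatorname{Re}\sum_j\mathrm ij\,(1+\mathrm ij/a)^nz_j ,$$

all of whose coefficients are nonzero.

**Step 1: the target field.** The map $(\theta,\varrho,\xi)\mapsto R_\theta(\varrho,\xi)$ identifies $S^1\times(0,\infty)\times\mathbb C^{J-1}$ with $\{z_1\ne0\}$. Extend $X$ from $\{1\}\times\Sigma$ with strong normal contraction, independently of $\theta$, and cut it off. Add a radial field supported near the origin and equal to $-z$ close to it.

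This gives a smooth $R_t$-equivariant field $V$ on $\mathbb C^J$. It has a hyperbolic sink at $0$ and a normally attracting copy of $\Sigma\times S^1$, on which it equals $(X,0)$.

**Step 2: positive combinations suffice.** For a real function $f$ on $\mathbb C^J$, define the vector field $\mathcal Mf$ by

$$(\mathcal Mf)_j(z)=-\frac{g_j}{2\pi}\int_0^{2\pi}e^{-\mathrm ijt}f(R_tz)\,dt .$$

By equivariance, $\mathcal Mf=V$ for $f=-2\operatorname{Re}\sum_jV_j/g_j$.

Real linear combinations of exponentials $e^{\ell}$ of real linear forms are dense in $C^{k+1}$ on any ball, because their closure contains all polynomials. Since $\mathcal M(f\circ R_\tau)_j=e^{\mathrm ij\tau}(\mathcal Mf)_j$, we also have

$$-\mathcal Mf=\sum_{l=1}^J\mathcal M\big(f\circ R_{2\pi l/(J+1)}\big).$$

This identity removes negative coefficients. Hence, on a large ball, $V$ is a $C^{k+1}$ limit of fields $\mathcal M\big(\sum_{s=1}^{s_0}\gamma_se^{\ell_s}\big)$ with all $\gamma_s>0$. Fix a good approximation of this form.

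**Step 3: one chain produces all the exponentials.** There is a bounded, piecewise continuous function $\beta\ge0$ on $[0,2\pi s_0]$ such that

$$\int_0^{2\pi s}\beta(t)\,w_0(R_tz)\,dt=\ell_s(z)\qquad(1\le s\le s_0).$$

Indeed, on each period we take a suitable trigonometric polynomial plus a large constant. The constant contributes nothing to the integral.

For large $\lambda$, put $\beta_j=\beta(j/\lambda)$ and $j_s=\lfloor2\pi s\lambda\rfloor$. Consider

$$\dot y_j=\lambda(y_{j-1}-y_j)+\beta_j\,w\,y_j\qquad(1\le j\le j_{s_0}). \tag{17}$$

Take $y_0=1$ and $w=w_0(R_tz)$. Since $w$ has mean zero, this triangular system has a unique periodic solution $\mathsf Y(R_tz)$. It is positive, smooth in $z$, and exponentially attracting. Iterating the variation of constants formula gives

$$\mathsf Y_j(z)=\mathbb E\exp\int_0^{T_j}\beta_{j-\mathsf N_t}\,w_0(R_{-t}z)\,dt,$$

where $\mathsf N_t$ is a Poisson process of rate $\lambda$ with jump times $T_1,T_2,\dots$.

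For $j=j_s$, the exponent is a random linear form in $z$. By the law of large numbers, as $\lambda\to\infty$ it converges in probability to

$$\int_0^{2\pi s}\beta(2\pi s-t)\,w_0(R_{-t}z)\,dt=\ell_s(z).$$

Its norm is at most $CT_{j_s}$, and $\mathbb Ee^{C'T_{j_s}}=(1-C'/\lambda)^{-j_s}$ stays bounded for each $C'$. Hence $\mathsf Y_{j_s}\to e^{\ell_s}$ locally in $C^\infty$. Fix $\lambda$ so that $\mathcal Mf$ is $C^{k+1}$-close to $V$, where now $f=\sum\gamma_s\mathsf Y_{j_s}$.

**Step 4: closing the loop.** For small $\delta,\eta>0$, couple (17) to

$$\dot h_0=w(1+\delta h_0),\qquad \dot h_i=a(h_{i-1}-h_i),\qquad y_0=1+\delta h_n,$$

and determine $w$ by the constraint

$$\sum_{i=0}^nG_ih_i+\eta\sum_s\gamma_sy_{j_s}=0 .$$

In the variables $1+\delta h_0,\dots,1+\delta h_n,y_1,y_2,\dots$, this is a feed-forward model on a path. In the variables $x=(\Psi^0)^{-1}h$ and $y$, its vector field extends smoothly to $\delta=\eta=0$ on bounded sets, and

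$$\dot x=Ax-\eta\Big(\sum_s\gamma_sy_{j_s}\Big)g^0 .$$

First take $\delta=0$. At $\eta=0$, the graph $\{\zeta=0,\ y=\mathsf Y(z)\}$ is invariant and exponentially attracting, and it carries the periodic flow $R_t$. By the local form of Fenichel's theorem [Fe], its part over a large ball persists as a locally invariant graph for small $\eta$. On this graph,

$$\dot z_j=\mathrm ij\,z_j-\eta\,g_j\big(f(z)+o(1)\big),$$

where the error tends to zero in $C^{k+1}$ as $\eta\to0$.

Take $\eta=1/(2\pi n_0)$ with $n_0$ a large integer. By first-order averaging in the rotating frame, the time-$t/\eta$ map is $C^{k+1}$-close to $R_{2\pi n_0t}\circ\phi^t_{\mathcal Mf}$, uniformly for $0\le t\le1$. In particular, the time-$1/\eta$ map is close to $\phi_V^1$.

By (P) for diffeomorphisms, this map has a sink and a normally attracting copy of $\Sigma\times S^1$. Both are locally unique, and the flow commutes with the map, so both are invariant under the flow. The tangential rates are $O(\eta)$, so (T) gives normal attraction in the full $(x,y)$-space.

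Now fix $\eta$, apply (P) to pass to a small $\delta>0$, and rescale time by $\eta$. Proposition 7 completes the proof. ∎

## 7. Three types: proof of Theorem 3

For small $\epsilon>0$, consider

$$\dot v_1=v_2-v_1+wv_1,\qquad \dot v_2=\epsilon(v_1-v_2),\qquad \dot v_3=\epsilon(v_2-v_3)+\tfrac29\epsilon^3wv_3,$$

where

$$w=\frac{1-v_1+\epsilon^{-2}(1-v_3)}{2\epsilon}.$$

Write $v_2=1+\epsilon y$ and $v_3=1+\epsilon^2z$, so that $v_1=1-z-2\epsilon w$. Then

$$\begin{aligned}
\dot y&=-z-\epsilon(2w+y),\\
\dot z&=y+\epsilon(\tfrac29w-z)+O(\epsilon^3),\\
2\epsilon\dot w&=-(1-z)w-y-z+O(\epsilon).
\end{aligned}$$

Apply Lemma 4 with fast variable $w+(y+z)/(1-z)$. Over any compact subdisc of $\{y^2+z^2<1\}$, it gives an attracting slow manifold on which

$$w=-\frac{y+z}{1-z}+O(\epsilon)\quad\text{in }C^{k+1}.$$

The reduced system is an $O(\epsilon)$ perturbation of the harmonic oscillator. Its linearization at the equilibrium $y=z=0$ has trace $-\frac29\epsilon+O(\epsilon^2)$ and determinant $1+O(\epsilon)$. So $v=\mathbf 1$ is exponentially stable.

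Moreover,

$$\frac d{dt}\frac{y^2+z^2}2=\epsilon\left[-y^2-z^2+\frac{(y+z)(2y-\frac29z)}{1-z}\right]+O(\epsilon^2).$$

On the circle $y^2+z^2=1-q^2$, with $0<q<1$, the relevant averages are

$$\Big\langle\frac{y^2}{1-z}\Big\rangle=1-q,\qquad \Big\langle\frac{z^2}{1-z}\Big\rangle=\frac{1-q}q,\qquad \Big\langle\frac{yz}{1-z}\Big\rangle=0 .$$

The first two follow from $\langle(1-z)^{-1}\rangle=1/q$, and the third from symmetry. The average of the bracket is therefore

$$-(1-q^2)+2(1-q)-\frac{2(1-q)}{9q}=-\frac{1-q}{q}\Big(q-\frac13\Big)\Big(q-\frac23\Big).$$

Both interior zeros are simple. The implicit function theorem, applied to the return map, gives two hyperbolic cycles for small $\epsilon$. The one near radius $\sqrt5/3$ is unstable, and the one near radius $\sqrt8/3$ is stable. Both radii are less than $1$, so both cycles consist of positive states.

Fix such an $\epsilon$. The system has the form $\dot v=Qv+bv(1-c\cdot v)$, with

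$$b=(1+\epsilon^2)\Big(\frac1{2\epsilon^3},\,0,\,\frac19\Big),\qquad c=\frac{(\epsilon^2,0,1)}{1+\epsilon^2}.$$

Add $\delta(v_3-v_2)$ to the second equation, and set $b_2=c_2=\delta$. For small $\delta>0$, the sink and the stable cycle persist. The matrix $Q$ is now irreducible and tridiagonal, hence reversible. The change of variables used for (12), with $K=1$, gives a system (2) with symmetric $M$ and

$$r_i=b_i+Q_{ii}+\sum_{j\ne i}\sqrt{Q_{ij}Q_{ji}} .$$

As $\delta\to0$, the vector $r$ tends to $(b_1-1+\sqrt\epsilon,\ \sqrt\epsilon-\epsilon,\ b_3-\epsilon)$, which is positive for small $\epsilon$. ∎

**Remark.** The other conjecture in [CG], Conjecture 1.5, asserts that $u^\star$ is stable whenever the mutation operator normalized by $u^\star$ is self-adjoint with compact resolvent. It fails for an elementary reason. Let $M$ be the graph Laplacian of the three-vertex path, with eigenvalues $0,-1,-3$. Take $r=b=(K,0,0)$, $c=(0,0,1)$ and $p=1$. The linearization at $\mathbf 1$ has characteristic polynomial $s(s+1)(s+3)+K$, which has roots with positive real part when $K>12$. This persists when $r=b$ and $c$ are made strictly positive with $\sum c_i=1$. Then $u^\star=\mathbf 1$, so the normalized operator is $M$ itself.
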